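\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ac}{\mathscr{A}}
\newcommand{\Bc}{\mathscr{B}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Fc}{\mathscr{F}}
\newcommand{\Mc}{\mathscr{M}}
\newcommand{\Nc}{\mathscr{N}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remarks}[equation]{Remarks}
\newtheorem{example}[equation]{Example}

\title{Accuracy and Terao's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\"ucksch and R\"ohrle call a free arrangement accurate if, for each $d$, its
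$d$ smallest exponents are the exponents of a free restriction.
M\"ucksch, R\"ohrle and Tran left open whether this property depends only on
the intersection lattice.

We show that over an infinite field every free arrangement is both a
localization and a restriction of an accurate one. It follows that accuracy is
combinatorial over such a field if and only if Terao's conjecture holds over it.
Using a recent example of Tsujie, we show that in characteristic $11$ accuracy
fails to be combinatorial in every rank greater than three.

We also construct, in every positive characteristic, additively free
arrangements of rank four which are not divisionally free. Rank four is the
least possible for both phenomena.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A property of hyperplane arrangements over a field $\KK$ is \emph{combinatorial}
if it is shared by any two arrangements over $\KK$ with isomorphic intersection
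lattices as soon as one of them has it. Terao's conjecture
\cite[Conj.~4.138]{OT} asserts that freeness is combinatorial. Tsujie
\cite{Tsujie} recently disproved it over $\FF_{121}$. In characteristic zero it
is open.

The main tool for proving cases of the conjecture is to find free restrictions
which inherit their exponents from the ambient arrangement. Orlik, Solomon and
Terao \cite{OST} predicted that Coxeter arrangements have such restrictions in
every dimension. M\"ucksch and R\"ohrle turned this prediction into the following
notion. We state it, and our results, for essential arrangements.

\begin{definition}[{\cite[Def.~1.1]{MR}}]
Let $\Ac$ be free with exponents $e_1\le\dots\le e_\ell$. Then $\Ac$ is
\emph{accurate} if there are flats $X_1,\dots,X_\ell$ of $\Ac$ with
$\dim X_d=d$ such that each $\Ac^{X_d}$ is free with exponents $e_1,\dots,e_d$.
Following \cite{MRT}, we call $(X_1,\dots,X_\ell)$ a \emph{witness}.
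\end{definition}

They proved that MAT-free arrangements, and hence ideal subarrangements of Weyl
arrangements, are accurate, and so are extended Shi and Catalan arrangements.
If the witness can be chosen to be a flag, then $\Ac$ is \emph{flag-accurate}.
By Abe's Division Theorem \cite{Abe}, flag-accuracy is combinatorial, so Terao's
conjecture holds for these arrangements. M\"ucksch, R\"ohrle and Tran pointed out
that the corresponding question for accuracy is open \cite[Rem.~1.3(ii)]{MRT}.

Our main result shows that, without the flag condition, accuracy imposes no
local constraint beyond freeness.

\begin{theorem}\label{thm:universal}
Let $\KK$ be infinite. Every free arrangement $\Cc$ over $\KK$ is both a
restriction and, up to essentialization, a localization of an accurate
arrangement $\Ac$ over $\KK$. One can choose $\Ac$ to have a witness consisting
of two flags, and to be irreducible if $\Cc$ is.
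\end{theorem}

The idea is to attach to $\Cc$ a supersolvable arrangement with large exponents
which collapses, on one of its hyperplanes, to an arrangement with the small
exponents of $\Cc$. The construction depends only on the lattice of $\Cc$; see
Theorem~\ref{thm:precise}. This gives the following answer to the question above.

\begin{theorem}\label{thm:equiv}
For an infinite field $\KK$ the following are equivalent:
\begin{enumerate}[(i)]
\item Terao's conjecture holds over $\KK$;
\item accuracy is combinatorial over $\KK$;
\item every arrangement over $\KK$ whose lattice is isomorphic to that of an
accurate arrangement over $\KK$ is free.
\end{enumerate}
\end{theorem}

Tsujie's example now shows that the answer is negative in general. A smaller
variant of our construction determines the ranks in which this happens.

\begin{theorem}\label{thm:eleven}
Let $\KK\supseteq\FF_{121}$ and $\ell\ge4$. There are two irreducible arrangements
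of rank $\ell$ over $\KK$ with isomorphic lattices, of which one is accurate with
exponents $(1,13,\dots,13)$ and the other is not free.
In rank at most three, accuracy is combinatorial over every field.
\end{theorem}

Our last theorem concerns the other hypothesis in the main result of \cite{MR}.
An MAT-free arrangement is \emph{additively free}: it can be built from the empty
arrangement one hyperplane at a time, with every intermediate arrangement free.
Hoge and R\"ohrle \cite{HR} showed that such a chain need not produce a flag of
restrictions with nested exponents. Their example is a subarrangement of the Weyl
arrangement of type $E_7$ and has rank seven. We give an infinite family in the
least possible rank.

\begin{theorem}\label{thm:additive}
Let $q\ge3$ be a prime power and $\KK\supsetneq\FF_q$. There is an additively free
arrangement of rank four over $\KK$, with exponents $(1,q+1,q^2-1,q^2)$, which is
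not divisionally free, and so is neither inductively free nor flag-accurate.
In rank at most three, additively free arrangements are inductively free.
\end{theorem}

\begin{remarks}
(i) We do not decide Terao's conjecture in characteristic zero. There
Theorem~\ref{thm:equiv} identifies two open problems and settles neither.
Nor do we decide the question of Cuntz and M\"ucksch \cite{CM} whether MAT-free
arrangements are inductively free.

(ii) The proof of Theorem~\ref{thm:equiv} uses only witnesses consisting of two
flags. Thus Terao's conjecture is a theorem for one flag, and is as hard as the
general case for two.

(iii) The first part of Theorem~\ref{thm:eleven} relies on \cite{Tsujie}, where
the example is verified by computer. Nothing else below uses machine computation.

(iv) A factor of an accurate product need not be accurate. This corrects
\cite[Rem.~1.7(v)]{MR} and the reducible case of \cite[Thm.~5.8]{MR}; see
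Example~\ref{ex:product}.
\end{remarks}

Section~\ref{sec:prelim} collects the results we quote. We prove
Theorem~\ref{thm:universal} in Section~\ref{sec:proof},
Theorems~\ref{thm:equiv} and~\ref{thm:eleven} in Section~\ref{sec:appl}, and
Theorem~\ref{thm:additive} in Section~\ref{sec:compl}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperplane arrangements}

Our general reference is \cite{OT}. An arrangement $\Ac$ is a finite set of linear
hyperplanes in $V\cong\KK^\ell$. It is \emph{essential} if their intersection is
zero. The intersections of its members are the \emph{flats}, and they form the
lattice $L(\Ac)$. The localization and the restriction at a flat $X$ are
\[
\Ac_X=\{H\in\Ac\mid X\subseteq H\},\qquad
\Ac^X=\{H\cap X\mid H\in\Ac\setminus\Ac_X\}.
\]
The lattice $L(\Ac^X)$ is the interval of flats contained in $X$. The
characteristic polynomial $\chi(\Ac,t)=t^\ell-|\Ac|t^{\ell-1}+\cdots$ of an
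essential arrangement depends only on $L(\Ac)$. An essential arrangement is
\emph{irreducible} if it is not a proper product, that is, if the matroid of its
defining forms is connected.

\subsection{Free arrangements}

Let $S=S(V^*)$. The arrangement $\Ac$ is \emph{free} if
\[
D(\Ac)=\{\theta\in\operatorname{Der}(S)\mid
\theta(\alpha)\in\alpha S\text{ whenever }\ker\alpha\in\Ac\}
\]
is a free $S$-module. The polynomial degrees of a homogeneous basis then form the
multiset $\exp(\Ac)$. If $\Ac$ is also essential and non-empty, its smallest
exponent is $1$. Freeness is unaffected by essentialization and by field
extension, and it passes to localizations \cite[Thm.~4.37]{OT}.

By Saito's criterion \cite[Thm.~4.19]{OT}, $\ell$ elements of $D(\Ac)$ form a basis
if and only if their determinant is a non-zero scalar multiple of the defining
polynomial of $\Ac$. By Terao's Factorization Theorem \cite[Thm.~4.137]{OT}, the
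exponents of a free arrangement are the roots of $\chi(\Ac,t)$.

\begin{theorem}[{\cite[Thm.~4.51, Cor.~4.47]{OT}}]\label{thm:AD}
Let $H\in\Ac$ and $\Ac'=\Ac\setminus\{H\}$. Any two of the following imply the third:
\begin{enumerate}[(a)]
\item $\Ac$ is free with exponents $(d_1,\dots,d_{\ell-1},d_\ell)$;
\item $\Ac'$ is free with exponents $(d_1,\dots,d_{\ell-1},d_\ell-1)$;
\item $\Ac^H$ is free with exponents $(d_1,\dots,d_{\ell-1})$.
\end{enumerate}
If $\Ac$ and $\Ac'$ are free, all three hold for a suitable ordering of $\exp(\Ac)$.
\end{theorem}

\begin{proposition}[{\cite[Prop.~4.41]{OT}}]\label{prop:b}
Let $H=\ker\alpha\in\Ac$ and $\Ac'=\Ac\setminus\{H\}$. There is a homogeneous
$b\in S$ of degree $|\Ac'|-|\Ac^H|$ with $\theta(\alpha)\in\alpha S+bS$ for all
$\theta\in D(\Ac')$.
\end{proposition}

The \emph{inductively free} arrangements form the smallest class which contains
the empty arrangements, and contains $\Ac$ whenever it contains $\Ac'$ and $\Ac^H$
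and these satisfy (b) and (c).

\subsection{Divisional freeness}

\begin{theorem}[{\cite[Thm.~1.1]{Abe}}]\label{thm:division}
If $H\in\Ac$, the restriction $\Ac^H$ is free, and $\chi(\Ac^H,t)$ divides
$\chi(\Ac,t)$, then $\Ac$ is free.
\end{theorem}

An essential arrangement is \emph{divisionally free} if it has flats
$V=Y_0\supset Y_1\supset\dots\supset Y_{\ell-2}$, with $Y_i$ of codimension $i$,
such that $\chi(\Ac^{Y_i},t)$ divides $\chi(\Ac^{Y_{i-1}},t)$ for all $i\ge1$.
Flag-accurate arrangements are divisionally free by the Factorization Theorem,
and inductively free ones by \cite[Thm.~1.6]{Abe}.

\section{Proof of Theorem \ref{thm:universal}}\label{sec:proof}

\subsection{Modular extensions}

Let $\Bc$ be an essential arrangement in $U$. Call a finite set $T\subseteq U^*$
\emph{admissible} if $\ker(t-t')\in\Bc$ for all distinct $t,t'\in T$. Writing $y$
for the last coordinate on $U\times\KK$, put
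\[
\Bc[T]=\{H\times\KK\mid H\in\Bc\}\cup\{\ker(y-t)\mid t\in T\}.
\]
The next lemma is standard. It is the inductive step in the proof by Jambu and
Terao that supersolvable arrangements are free; see \cite[Thm.~4.58]{OT}.

\begin{lemma}\label{lem:ext}
Let $T$ be admissible and non-empty.
\begin{enumerate}[(i)]
\item $\Bc[T]$ is essential, and its restriction to $\ker(y-t)$ is isomorphic to
$\Bc$ for each $t\in T$.
\item $\Bc[T]$ is free if and only if $\Bc$ is, and then
$\exp(\Bc[T])=(\exp(\Bc),|T|)$.
\item If $\Bc$ is additively free, so is $\Bc[T]$.
\item If $\Bc$ is irreducible and $|T|\ge2$, then $\Bc[T]$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
The defining forms span $U^*\oplus\KK y$, so $\Bc[T]$ is essential. Projection
identifies $\ker(y-t)$ with $U$, and the trace of $\ker(y-t')$ with
$\ker(t-t')\in\Bc$. This proves (i).

If $\Bc$ is free, then $\Bc[\varnothing]$ is free with exponents $(\exp(\Bc),0)$.
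Add the elements of $T$ one at a time. By (i) and Theorem~\ref{thm:AD}, each step
preserves freeness and raises the last exponent by one. This gives (iii) and one
direction of (ii). The other direction holds because $\Bc[\varnothing]$ is the
localization of $\Bc[T]$ at $\{0\}\times\KK$.

Finally, for $t\ne t'$ the forms $y-t$, $y-t'$, $t-t'$ are a circuit. So every new
hyperplane lies in the same matroid component as an old one, whence (iv).
\end{proof}

\subsection{The construction}\label{ssec:constr}

Let $\KK$ be infinite, let $\ell\ge3$, and fix integers
$1=e_1\le e_2\le\dots\le e_\ell$. We first make some choices which depend only on
these integers.

Put $N=e_\ell+1$ and choose distinct $a_1,\dots,a_N\in\KK$. For $2\le i\le\ell-1$
define a set of linear forms in two variables $z,w$ by
\[
T_i=\{\,a_{\min(j,e_i)}\,z+a_j\,w\mid 1\le j\le N\,\}.
\]
Then $|T_i|=N$. The difference of two distinct members of $T_i$ is a non-zero
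multiple of $w-\lambda z$ for some $\lambda\in\KK$. Let $\Lambda_0$ be the finite
set of all $\lambda$ which occur in this way for some $i$. Choose
$\mu\in\KK\setminus\Lambda_0$ and a finite set
$\Lambda\supseteq\Lambda_0\cup\{0,\mu\}$ of size $m\ge N$. By construction,
\begin{equation}\label{eq:collapse}
\bigl|\{\,t|_{w=0}\mid t\in T_i\}\bigr|=e_i
\qquad\text{and}\qquad
\bigl|\{\,t|_{w=\mu z}\mid t\in T_i\}\bigr|=N.
\end{equation}

Now let $\Cc$ be any essential arrangement in a space $V$ of dimension $\ell$, and
let $H_0=\ker z\in\Cc$. Let $\widehat V=V\times\KK^{\ell-1}$, with new coordinates
$w,y_2,\dots,y_{\ell-1}$. Define $\widehat\Cc$ to be the arrangement in $\widehat V$
given by the defining forms of $\Cc$ together with
\begin{equation}\label{eq:forms}
w-\lambda z\quad(\lambda\in\Lambda),\qquad\quad
y_i-t\quad(2\le i\le\ell-1,\ t\in T_i).
\end{equation}
In matroid terms, $\widehat\Cc$ is a parallel connection along $H_0$ in the sense
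of Brylawski \cite{Bry}.

\begin{theorem}\label{thm:precise}
With this notation the following hold.
\begin{enumerate}[(i)]
\item $\Cc$ is a restriction and, up to essentialization, a localization of
$\widehat\Cc$. If $\Cc$ is irreducible, so is $\widehat\Cc$.
\item $\widehat\Cc$ is free if and only if $\Cc$ is free.
\item The isomorphism type of $L(\widehat\Cc)$ depends only on that of the pair
$(L(\Cc),H_0)$ and on the choices above.
\item If $\Cc$ is free with exponents $(e_1,\dots,e_\ell)$, then $\widehat\Cc$ is
accurate. It has a witness with
$X_1\subset\dots\subset X_{\ell-1}$ and $X_\ell\subset\dots\subset X_{2\ell-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $\{\lambda z\mid\lambda\in\Lambda\}$ is admissible for $\Cc$. Once it has
been adjoined, each $T_i$ is admissible, because $\Lambda\supseteq\Lambda_0$. So
$\widehat\Cc$ arises from $\Cc$ by $\ell-1$ extensions as in Lemma~\ref{lem:ext},
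each by a set with at least two elements. The hyperplanes containing
$\{0\}\times\KK^{\ell-1}$ are exactly those coming from $\Cc$. This proves (i)
and (ii).

For (iii), let $W=\langle z,w,y_2,\dots,y_{\ell-1}\rangle$. Then $W\cap V^*=\KK z$.
Let $E\subseteq V^*$ be spanned by some defining forms of $\Cc$, and let
$F\subseteq W$ be spanned by some of the forms \eqref{eq:forms}. Then
\[
\dim(E+F)=
\begin{cases}
\dim E+\dim F-1&\text{if } z\in E\text{ and }z\in F,\\
\dim E+\dim F&\text{otherwise.}
\end{cases}
\]
The pair $(L(\Cc),H_0)$ determines $\dim E$ and whether $z\in E$. The corresponding
data for $F$ do not involve $\Cc$. So the rank function of $\widehat\Cc$, and with
it the lattice, is determined as claimed.

We turn to (iv). By Lemma~\ref{lem:ext}(ii), the exponents of $\widehat\Cc$ in
increasing order are
\begin{equation}\label{eq:exp}
(e_1,\dots,e_\ell,\underbrace{N,\dots,N}_{\ell-2},m).
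\end{equation}
Fix one element $t_i\in T_i$ for each $i$.

\emph{The lower flag.} Extend $z$ to a basis of $V^*$ consisting of defining forms
of $\Cc$, and let $Y\subseteq V$ be the common kernel of the other $\ell-1$ basis
elements. Then $Y$ is a one-dimensional flat of $\Cc$ on which $z$ is a coordinate.
For $1\le d\le\ell-1$ put
\[
X_d=\{(v,w,y)\in\widehat V\mid v\in Y,\ w=0,\ y_i=t_i\text{ for all }i>d\}.
\]
This is a flat, since $0\in\Lambda$, and $z,y_2,\dots,y_d$ are coordinates on it.
On $X_d$ the defining forms of $\Cc$, the forms $w-\lambda z$, and the forms $y_i-t$
with $i>d$ all become multiples of $z$, and $z$ itself occurs. By
\eqref{eq:collapse}, for $2\le i\le d$ the forms $y_i-t$ become exactly $e_i$
distinct forms of the shape $y_i-cz$. By Lemma~\ref{lem:ext}(ii),
$\widehat\Cc^{X_d}$ is free with exponents $(1,e_2,\dots,e_d)$.

\emph{The upper flag.} For $0\le k\le\ell-2$ put
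\[
X_{\ell+k}=\{(v,w,y)\in\widehat V\mid w=\mu z,\ y_i=t_i\text{ for all }i>k+1\}.
\]
This is a flat, since $\mu\in\Lambda$. We identify it with $V\times\KK^k$ by means
of $v,y_2,\dots,y_{k+1}$. The forms $w-\lambda z$, and the forms $y_i-t$ with
$i>k+1$, become multiples of $z$, so they add nothing to $\Cc$. By
\eqref{eq:collapse}, for $2\le i\le k+1$ the forms $y_i-t$ become exactly $N$
distinct forms of the shape $y_i-cz$. By Lemma~\ref{lem:ext}(ii),
$\widehat\Cc^{X_{\ell+k}}$ is free with exponents $e_1,\dots,e_\ell$ and $k$ copies
of $N$.

Finally put $X_{2\ell-1}=\widehat V$. Comparison with \eqref{eq:exp} shows that
$(X_1,\dots,X_{2\ell-1})$ is a witness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Arrangements of rank at most two are flag-accurate, so there we take $\Ac=\Cc$.
In higher rank, apply Theorem~\ref{thm:precise} with
$(e_1,\dots,e_\ell)=\exp(\Cc)$.
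\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Equivalence with Terao's conjecture}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Assume (i). Let $\Ac$ be accurate with witness $(X_1,\dots,X_\ell)$, and let
$\varphi\colon L(\Ac)\to L(\Bc)$ be an isomorphism. It induces isomorphisms
$L(\Ac^{X_d})\cong L(\Bc^{\varphi(X_d)})$. By (i), each $\Bc^{\varphi(X_d)}$ is free,
and by the Factorization Theorem it has the same exponents as $\Ac^{X_d}$. The
case $d=\ell$ is $\Bc$ itself. So $\Bc$ is accurate, and (ii) holds.

Accurate arrangements are free, so (ii) implies (iii).

Assume (iii). Let $\Cc_1$ be free and let $\varphi\colon L(\Cc_1)\to L(\Cc_2)$ be an
isomorphism. We may assume that both arrangements are essential of rank at least
three. Make the choices of Section~\ref{ssec:constr} for $\exp(\Cc_1)$. Form
$\widehat\Cc_1$ using any $H_0\in\Cc_1$, and $\widehat\Cc_2$ using $\varphi(H_0)$.
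By Theorem~\ref{thm:precise}, $\widehat\Cc_1$ is accurate and
$L(\widehat\Cc_1)\cong L(\widehat\Cc_2)$. By assumption $\widehat\Cc_2$ is free.
Hence so is $\Cc_2$.
\end{proof}

The same proof applies to the weaker notion of almost accuracy from
\cite[Def.~5.1]{MR}.

\subsection{Characteristic eleven}

We use the following result.

\begin{theorem}[{\cite{Tsujie}}]\label{thm:tsujie}
There are arrangements $\Cc_1,\Cc_2$ of $27$ planes in $\FF_{121}^3$ with isomorphic
lattices such that $\Cc_1$ is free with exponents $(1,13,13)$ and $\Cc_2$ is not
free.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:eleven}]
Extend scalars in Theorem~\ref{thm:tsujie} to $\KK$. The exponent $1$ occurs only
once in $\exp(\Cc_1)$, so $\Cc_1$ and $\Cc_2$ are irreducible. Choose hyperplanes
$\ker z_\nu\in\Cc_\nu$, for $\nu=1,2$, which correspond under the lattice
isomorphism, and a set $\Lambda\subseteq\KK$ of size $13$. Let $\Ac_\nu$ be the
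arrangement in $\KK^3\times\KK^{\ell-3}$ given by the forms of $\Cc_\nu$ and
\[
y_i-\lambda z_\nu\qquad(1\le i\le\ell-3,\ \lambda\in\Lambda).
\]
By Lemma~\ref{lem:ext}, both arrangements are irreducible, $\Ac_1$ is free with
exponents $(1,13,\dots,13)$, and $\Ac_2$ is not free. The rank computation in the
proof of Theorem~\ref{thm:precise}(iii) gives $L(\Ac_1)\cong L(\Ac_2)$.

Fix $\lambda_0\in\Lambda$. For $3\le d\le\ell$ let $X_d$ be the flat of $\Ac_1$ given
by $y_i=\lambda_0z_1$ for all $i>d-3$. By Lemma~\ref{lem:ext}, $\Ac_1^{X_d}$ is free
with exponents $(1,13,\dots,13)$. Next let $Y$ be a one-dimensional flat of $\Cc_1$
not contained in $\ker z_1$, and put $X_2=X_4\cap(Y\times\KK^{\ell-3})$. Then
$\Ac_1^{X_2}$ is given by $z_1$ and the $13$ forms $y_1-\lambda z_1$, so its
exponents are $(1,13)$. Any one-dimensional flat serves as $X_1$. Thus $\Ac_1$ is
accurate.

For the last assertion only rank three needs an argument. By
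Theorem~\ref{thm:division} and the Factorization Theorem, an arrangement $\Ac$ of
rank three is accurate if and only if $\chi(\Ac,t)=(t-1)(t-e_2)(t-e_3)$ with
$e_2\le e_3$, and $|\Ac^H|=1+e_2$ for some $H\in\Ac$. This is a condition on
$L(\Ac)$.
\end{proof}

\section{Complements and Examples}\label{sec:compl}

\subsection{Products and reflection arrangements}

One factor of a product can supply a restriction which the other factor lacks.
This happens already for reflection arrangements.

\begin{example}\label{ex:product}
Let $\Cc$ be the reflection arrangement of $G(3,3,3)$ in $V=\CC^3$. Its exponents
are $(1,4,4)$, and every restriction to a hyperplane has exponents $(1,3)$
\cite[\S6.4]{OT}. So $\Cc$ is not accurate. Let $\Bc$ be the reflection arrangement
of the dihedral group of order $10$ in $U=\CC^2$, with exponents $(1,4)$. Take
one-dimensional flats $Y$ of $\Cc$ and $Z$ of $\Bc$. The restrictions of
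$\Cc\times\Bc$ to
\[
Y\times\{0\},\qquad Y\times Z,\qquad Y\times U,\qquad V\times Z,\qquad V\times U
\]
are free with exponents $(1)$, $(1,1)$, $(1,1,4)$, $(1,1,4,4)$ and $(1,1,4,4,4)$.
Hence $\Cc\times\Bc$ is accurate.

So the ``only if'' part of \cite[Rem.~1.7(v)]{MR} fails, and
\cite[Thm.~5.8]{MR}, which excludes all groups with a factor $G(3,3,3)$, should be
read for irreducible groups. The main theorems of \cite{MR} are not affected.
\end{example}

\subsection{Additively free arrangements of rank four}

Let $q\ge3$ and $\KK\supsetneq\FF_q$, and let $x,y,z,w$ be a basis of $V^*$. We
identify hyperplanes of $V$ with points of the projective space $\mathbb P(V^*)$.
For $p\in\Ac$, the members of $\Ac^p$ then correspond to the lines through $p$ which
contain another point of $\Ac$. A point, line or plane is \emph{rational} if it is
spanned by forms with coefficients in $\FF_q$.

Let $\Mc_0$ be the following set of $2q$ points in the plane $\langle x,z,w\rangle$:
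\[
\Mc_0=\{x+az\mid a\in\FF_q\}\cup\{x+aw\mid a\in\FF_q\}\cup\{z+w\}.
\]
This is a classical blocking set. Let $\Mc$ be the cone over it with vertex $y$,
\[
\Mc=\{y\}\cup\{f+cy\mid f\in\Mc_0,\ c\in\FF_q\}.
\]
Let $B$ be the line $\langle x,z+w\rangle$. It meets $\Mc$ exactly in $x$ and $z+w$.
Choose $\omega\in\KK\setminus\FF_q$, put $\alpha=x+\omega(z+w)$, and define
\[
\Ac'=\Mc\cup\{\text{rational points of }B\},\qquad \Ac=\Ac'\cup\{\alpha\}.
\]
Then $|\Ac|=2q^2+q+1$. The use of the Frobenius derivation below, and the link
between blocking sets and freeness, go back to Ziegler \cite{Ziegler} and
Yoshinaga \cite{Yoshinaga}.

\begin{lemma}\label{lem:blocking}
Every rational line meets $\Mc$. Every $p\in\Mc\setminus B$ lies on at least two
rational lines which contain no other point of $\Ac'$.
\end{lemma}

\begin{proof}
A rational line of $\langle x,z,w\rangle$ missing $\Mc_0$ would have to meet
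$\langle x,z\rangle$ in $z$ and $\langle x,w\rangle$ in $w$. It would then contain
$z+w$, a contradiction. A rational line of $\mathbb P(V^*)$ either contains $y$ or
projects from $y$ onto a rational line of $\langle x,z,w\rangle$. In both cases it
meets $\Mc$.

Each $f\in\Mc_0$ lies on a rational line $\tau_f$ of $\langle x,z,w\rangle$ which
meets $\Mc_0$ only in $f$. For $a\ne0$ take $\langle x+az,w\rangle$ and
$\langle x+aw,z\rangle$. For $z+w$ take $\langle z,w\rangle$. For $x$ take
$\langle x,z+cw\rangle$ with $c\in\FF_q\setminus\{0,1\}$.

Given $p\in\Mc\setminus B$, choose $f\in\Mc_0$ such that $p$ lies on the line
$g=\langle y,f\rangle$. The plane $\Pi=\langle y,\tau_f\rangle$ meets $\Mc$ only in
points of $g$. It does not contain both $x$ and $z+w$, so it meets $B$ in a single
point, which differs from $p$. There are $q$ rational lines through $p$ in $\Pi$
other than $g$, and at most one of them contains that point. The remaining ones,
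at least $q-1\ge2$ in number, are as required.
\end{proof}

Let $\Fc$ be the arrangement of all $q^2+q+1$ rational planes in $\KK^3$. By
Lemma~\ref{lem:ext} it is free with exponents $(1,q,q^2)$.

\begin{proposition}\label{prop:addfree}
The arrangement $\Ac$ is additively free with exponents $(1,q+1,q^2-1,q^2)$, and
$\Ac^\alpha$ is free with exponents $(1,q^2-1,q^2)$.
\end{proposition}

\begin{proof}
After rescaling, the forms of $\Mc$ fall into the four sets
\[
\{y\},\qquad\{x+cy\},\qquad\{z+ax+cy\},\qquad\{w+ax+cy\}\cup\{w+z+cy\},
\]
where $a\in\FF_q^\times$ and $c\in\FF_q$. The difference of two distinct forms in
one set is proportional to a form in an earlier set. By Lemma~\ref{lem:ext}, $\Mc$
is additively free with exponents $(1,q,q^2-q,q^2)$.

Let $\Nc\supseteq\Mc$ be a set of rational points and let $s\notin\Nc$ be rational.
Every rational line through $s$ meets $\Mc$, so $(\Nc\cup\{s\})^s\cong\Fc$. By
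Theorem~\ref{thm:AD}, if $\Nc$ is free with exponents $(1,q,q^2,e)$, then
$\Nc\cup\{s\}$ is free with exponents $(1,q,q^2,e+1)$. Adding the $q-1$ points of
$\Ac'\setminus\Mc$ in turn, we find that $\Ac'$ is additively free with exponents
$(1,q,q^2-1,q^2)$. Let $\theta_1,\dots,\theta_4$ be a homogeneous basis of $D(\Ac')$
with these degrees.

The point $\alpha$ is not rational, so $B$ is the only rational line through it.
Every other line through $\alpha$ therefore contains at most one point of $\Ac'$,
and $|\Ac'|-|\Ac^\alpha|=q$. By Proposition~\ref{prop:b},
$\theta_j(\alpha)\equiv g_jb\pmod\alpha$, where $\deg b=q$ and $g_j$ is homogeneous
of degree $\deg\theta_j-q$. Thus $g_1=0$ and $g_2$ is a constant.

The Frobenius derivation
$\phi=x^q\partial_x+y^q\partial_y+z^q\partial_z+w^q\partial_w$ lies in $D(\Ac')$.
For degree reasons it lies in $S\theta_1+S\theta_2$. Since
\[
\phi(\alpha)\equiv(\omega-\omega^q)(z+w)^q\not\equiv0\pmod\alpha,
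\]
we have $g_2\ne0$. The derivations
\[
\theta_1,\qquad\alpha\theta_2,\qquad
\theta_3-\frac{g_3}{g_2}\theta_2,\qquad\theta_4-\frac{g_4}{g_2}\theta_2
\]
lie in $D(\Ac)$, and they form a basis by Saito's criterion. This proves the first
claim. The second follows from Theorem~\ref{thm:AD}.
\end{proof}

\begin{proposition}\label{prop:notdiv}
The arrangement $\Ac$ is not divisionally free.
\end{proposition}

\begin{proof}
For $p\in\Mc\setminus B$ let $n(p)$ be the number of rational lines through $p$
which contain no other point of $\Ac'$. By Lemma~\ref{lem:blocking}, $n(p)\ge2$.

Suppose that $\chi(\Ac^p,t)$ divides $\chi(\Ac,t)$ for some $p\in\Ac$. Comparing
second coefficients shows that $|\Ac|-|\Ac^p|$ is a root of $\chi(\Ac,t)$, so it is
at most $q^2$. We claim that $p=\alpha$.

If $p\in\Mc\setminus B$, then $\Ac^p$ consists of $q^2+q+1-n(p)$ rational lines
through $p$ and the line $\langle p,\alpha\rangle$. So
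$|\Ac|-|\Ac^p|=q^2-1+n(p)>q^2$, which is impossible. If $p$ is a rational point of
$B$, then $\langle p,\alpha\rangle=B$, so $\Ac^p$ is a subarrangement of $\Fc$. Hence
$|\Ac|-|\Ac^p|\ge q^2$, and equality forces $\Ac^p\cong\Fc$. But $q$ is a root of
$\chi(\Fc,t)$ and not of $\chi(\Ac,t)$. This proves the claim.

By Proposition~\ref{prop:addfree}, a divisional flag would now require a member
$Y$ of $\Ac^\alpha$ with $|\Ac^Y|\in\{q^2,q^2+1\}$. Such a $Y$ corresponds to a line
through $\alpha$, and $|\Ac^Y|$ counts the planes spanned by this line and a point
of $\Ac$ outside it.

If the line is $B$, these planes are rational, so $|\Ac^Y|\le q+1<q^2$.

Otherwise the line is $\langle\alpha,p\rangle$ with $p\in\Mc\setminus B$. One of the
planes is $\langle B,p\rangle$. Each of the others is spanned by $\alpha$ and a
rational line through $p$ which is not in $\langle B,p\rangle$ and contains a second
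point of $\Ac'$. There are $q^2$ rational lines through $p$ outside
$\langle B,p\rangle$. They include the $n(p)$ lines without a second point, because
every rational line in $\langle B,p\rangle$ meets $B$ in a rational point. Hence
$|\Ac^Y|\le1+q^2-n(p)<q^2$. So there is no divisional flag.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:additive}]
The first assertion follows from Propositions~\ref{prop:addfree}
and~\ref{prop:notdiv}. In rank at most three, the restrictions which occur along a
chain of free additions have rank at most two, so they are inductively free. The
second assertion now follows by induction from the last part of
Theorem~\ref{thm:AD}.
\end{proof}

For $q=3$ we obtain $22$ hyperplanes in $\FF_9^4$, with exponents $(1,4,8,9)$.

\end{document}
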